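\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem 3.1}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{The pinched Veronese is Koszul: a proof by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Caviglia's theorem that the
pinched Veronese is Koszul over every field. We map onto it a tensor
product of three twisted cubic rings, one for each side of its Newton
triangle. This reduces the theorem to the linear independence of six
explicit vectors over a skew tensor product of three free algebras, which
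we prove by counting words.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A standard graded $k$-algebra is \emph{Koszul} when the
differentials in the minimal free resolution of $k$ are matrices of linear
forms. The usual ways to establish this are to find a Gr\"obner basis of
quadrics or a Koszul filtration; see \cite{CDR} for a survey.

The \emph{pinched Veronese} is the algebra generated by the cubic monomials
in three variables other than the product of the variables. It has no
quadratic Gr\"obner basis in its toric coordinates (see \cite{CDR}), and
Berghofer \cite{B} recently showed that it has no Koszul filtration.
Sturmfels asked in 1993 whether it is Koszul. Caviglia \cite{C} proved that
it is, using a weight degeneration, a filtration by modules, and syzygy
computations assisted by a computer.

Two other proofs followed. Vu \cite{V} treats Veronese rings with any one
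generator removed, by a case analysis of order complexes combined with a
theorem of Avramov and Peeva. The shortest proof we know, and the closest
to ours, is due to Caviglia and Conca \cite{CC}; it applies to the cubics in
any complete intersection of three quadrics. They realize the algebra as
the diagonal of a Rees algebra. Starting from a theorem of Conca, Herzog,
Trung and Valla \cite{CHTV} on Segre products, they show, by an induction
involving Eagon--Northcott complexes, that all shifted diagonals of certain
bigraded complete intersections have linear resolutions. They then link
the Rees algebra inside such a complete intersection and compute the
homology of a periodic complex.

In Section 3 we give an elementary proof of Caviglia's theorem.

\begin{maintheorem}
For every field $k$, the subalgebra
\[
R=k[x_1^3,\,x_2^3,\,x_3^3,\,x_1^2x_2,\,x_1x_2^2,\,x_1^2x_3,\,x_1x_3^2,\,
x_2^2x_3,\,x_2x_3^2]
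\]
of $k[x_1,x_2,x_3]$, with its generators in degree one, is Koszul.
\end{maintheorem}

The proof needs no presentation of $R$ or of a Rees algebra, and no earlier
theorem on Koszul algebras. Its only inputs are the Koszul complex, tensor
products of resolutions and the basic properties of $\tor$. Unlike
\cite{CC} and \cite{V}, it is written for this one algebra.

We borrow two ideas from \cite{CHTV,C,CC}. One is to cover $R$ by a Koszul
algebra over which $R$ has regularity at most one. The other is to view the
generators of $R$ as the cubics in the ideal $(x_1^2,x_2^2,x_3^2)$. The
complex by which we compute $\tor$ is an instance of Priddy's construction
\cite{P}. To our knowledge, the choice of the cover and the counting
argument of Proposition \ref{words} are new.

\section{Regularity along a surjection and words in three free monoids}

For a finitely generated graded module $M$ over a standard graded algebra
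$B$, put
\[
\reg_B M=\sup\{j-n : \tor_n^B(M,k)_j\neq 0\}.
\]
Thus $M$ is generated in degrees at most $\reg_BM$, and $B$ is Koszul if
and only if $\reg_Bk=0$. The long exact sequence of $\tor$ gives the
following bounds.
\begin{itemize}
\item[(a)] If $0\to M'\to M\to M''\to 0$ is exact, then
\[
\reg_B M\leq\max\{\reg_B M',\reg_B M''\},\quad
\reg_B M'\leq\max\{\reg_B M,\reg_B M''+1\}.
\]
\item[(b)] If $\cdots\to M_1\to M_0\to M\to 0$ is exact, then
$\reg_B M\leq\sup_n\{\reg_B M_n-n\}$.
\end{itemize}

The first lemma is well known (see \cite[Lemma 6.6]{CHTV} and
\cite[Lemma 2.1]{CC}); we include the proof. We write $R_+$ for the
homogeneous maximal ideal of $R$.

\begin{lemma}\label{transfer}
Let $B\to R$ be a surjection of standard graded $k$-algebras. If $B$ is
Koszul and $\reg_BR_+\leq 1$, then $R$ is Koszul.
\end{lemma}

\begin{proof}
By (a), $\reg_BR\leq 1$. Let $\Omega_n$ be the $n$-th syzygy of $k$ in its
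minimal resolution over $R$; it vanishes in degrees below $n$. Suppose that
$\reg_B\Omega_n\leq n$, as is true for $\Omega_1=R_+$. Then $\Omega_n$ is
generated in degree $n$, so there is an exact sequence
$0\to\Omega_{n+1}\to R(-n)^{b}\to\Omega_n\to0$, and (a) gives
$\reg_B\Omega_{n+1}\leq n+1$. By induction every $\Omega_n$ is generated in
degree $n$.
\end{proof}

From now on $i,j,l$ denote the indices $1,2,3$ in some order.

\begin{definition}
Take six \emph{letters} $u_{ij}$, and picture $u_{ij}$ as an arrow with
tail $i$ and head $j$. Group them into three \emph{blocks}
$\{u_{ij},u_{ji}\}$. Let $W$ be the direct product of the free monoids on
the three blocks, and call its elements \emph{words}. Let $U$ be the skew
tensor product of the free $k$-algebras on the three blocks, in which
letters from different blocks anticommute.
\end{definition}

Once an order of the blocks is fixed, $W$ is a basis of $U$, and the
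product of two words in $U$ is their product in $W$ up to sign. Grading by
length, we have
\[
\dim_k U_n=\binom{n+2}{2}2^n .
\]
The algebra $U$ has no zero divisors. Indeed, order each free monoid by
length and then alphabetically, and order $W$ lexicographically. This order
is compatible with multiplication, so the leading word of a product is the
product of the leading words.

\begin{proposition}\label{words}
In the free left $U$-module with basis $e_1,e_2,e_3$, the six elements
\begin{equation}\label{six}
u_{ji}e_i+u_{ij}e_j,\qquad u_{jl}e_i+u_{ji}e_l
\end{equation}
are linearly independent over $U$.
\end{proposition}

There are three elements of each kind, since the first expression is
symmetric in $i,j$ and the second in $i,l$.

\begin{proof}
We first show that the quotient of $U^3$ by these elements is small. For
this we compute in $W$, where there are no signs. Let $\sim$ be the
equivalence relation on the symbols $we_i$, $w\in W$, generated by the moves
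\[
wu_{ji}e_i\sim wu_{ij}e_j,\qquad wu_{jl}e_i\sim wu_{ji}e_l .
\]
Let $c_n$ be the number of classes of symbols whose word has length $n$.

Let $\sigma_h$ be the product of the two arrows with head $h$. We have
\[
w\sigma_ie_i=wu_{ji}u_{li}e_i\sim wu_{ji}u_{il}e_l
=wu_{il}u_{ji}e_l\sim wu_{il}u_{jl}e_i=w\sigma_le_i .
\]
So the class of $w\sigma_he_i$ does not depend on $h$. Call it
$\theta(we_i)$.

\emph{The map $\theta$ is constant on classes.} Consider a move
$wue_p\sim wve_q$, where $u,v$ are letters, and choose an index $h$ that is
the tail of neither $u$ nor $v$. Then $\sigma_h$ commutes with $u$ and $v$,
whence
\[
wu\sigma_he_p=w\sigma_hue_p\sim w\sigma_hve_q=wv\sigma_he_q .
\]

\emph{If $w$ involves all three blocks, the class of $we_i$ is in the image
of $\theta$.} Look at the last letters of the three components of $w$. If
two of these arrows have the same head $h$, then $w=w'\sigma_h$ and we are
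done. Otherwise they form a cycle $i\to j\to l\to i$, and
\[
we_i=w'u_{ij}u_{li}u_{jl}e_i\sim w'u_{ij}u_{li}u_{ji}e_l
=w'u_{ij}\sigma_ie_l .
\]

Exactly $(n+1)2^n$ words of length $n$ avoid a given block. There are three
blocks and three $e_i$, so the two statements above give
$c_n\leq c_{n-2}+9(n+1)2^n$, where $c_n=0$ for $n<0$. By induction,
\[
c_n\leq 12(n+1)2^n .
\]

Now let $K\subseteq U^6$ and $Q$ be the kernel and cokernel of the map
$U^6\to U^3$ given by \eqref{six}, which sends $U_n^6$ to $U_{n+1}^3$.
Equivalent symbols have the same image in $Q$ up to sign, so
$\dim Q_n\leq c_n$. Since $\dim U_{n+1}\geq 2\dim U_n$, we get
\[
\dim K_n=6\dim U_n-3\dim U_{n+1}+\dim Q_{n+1}\leq c_{n+1}=O(n2^n).
\]
If $K$ contained a nonzero element $z$ of degree $d$, it would contain
$Uz$, which is free because $U$ has no zero divisors. Then
$\dim K_n\geq\binom{n-d+2}{2}2^{n-d}$ for all $n\geq d$, contradicting the
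bound above. Hence $K=0$.
\end{proof}

\section{The pinched Veronese}

The proof has three steps. First we construct a Koszul algebra $B$ that
maps onto $R$. Next we bound the regularity over $B$ of the three Veronese
modules of $k[x_1,x_2,x_3]$; this is where Proposition \ref{words} is used.
Finally the Koszul complex on $x_1^2,x_2^2,x_3^2$ resolves $R_+$ by these
modules, and Lemma \ref{transfer} applies.

\begin{theorem}
For every field $k$, the subalgebra $R$ of $S=k[x_1,x_2,x_3]$ generated by
the cubic monomials other than $x_1x_2x_3$, placed in degree one, is
Koszul.
\end{theorem}

\begin{proof}
Let $A=k[x_1^3,x_2^3,x_3^3]$, and recall that $S$ is free over $A$ on the
monomials with all exponents at most $2$. For each pair $\{i,j\}$, the free
$A$-module
\[
B_{ij}=A\oplus A\,x_i^2x_j\oplus A\,x_ix_j^2
\]
is a subalgebra of $R$, because $(x_i^2x_j)^2=x_i^3\cdot x_ix_j^2$ and
$x_i^2x_j\cdot x_ix_j^2=x_i^3x_j^3$. It is the ring of a twisted cubic with
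the variable $x_l^3$ adjoined. These formulas also show that
$B_{ij}/A_+B_{ij}\cong k[a,b]/(a,b)^2$. Set
\[
B=B_{12}\otimes_AB_{13}\otimes_AB_{23},\qquad C=B/A_+B .
\]
Then $B$ is standard graded and free over $A$, and multiplication maps it
onto $R$. The algebra $C$ is the tensor product over $k$ of three copies of
$k[a,b]/(a,b)^2$. For a letter $u=u_{ij}$ we write $\bar u$ for the
monomial $x_i^2x_j$, and also for the corresponding element of $C$.

The maximal ideal of $k[a,b]/(a,b)^2$ is $k(-1)^2$. So the minimal
resolution of $k$ over this ring has the words in $a,b$ as a basis, with
differential $[wa]\mapsto a[w]$, $[wb]\mapsto b[w]$. The tensor product of
three such resolutions is a linear resolution $F$ of $k$ over $C$ with
basis $W$. Its differential is
\begin{equation}\label{diff}
[w]\longmapsto\sum_{w=w'u}\pm\,\bar u\,[w'],
\end{equation}
the sum being over the factorizations in $W$ with $u$ a letter. We use the
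sign rule in which the differential of each factor is multiplied by $-1$
raised to the total homological degree of the later factors. Then the sign
in \eqref{diff} is the sign in the equation $w'u=\pm w$ of $U$.

The Koszul complex on $x_1^3,x_2^3,x_3^3$ resolves $C$ over $B$, so
$\reg_BC=0$. Applying (b) to $F$ gives $\reg_Bk=0$, that is, $B$ is Koszul.

For $r=0,1,2$ let $V_r=\bigoplus_{n\geq0}S_{3n+r}$, with $S_{3n+r}$ in
degree $n$. These are $R$-modules, hence $B$-modules, and they are free of
finite rank over $A$.

\begin{claim}\label{claim}
We have $\reg_BV_1=\reg_BV_2=0$ and $\reg_BV_0\leq1$.
\end{claim}

\emph{Proof of the claim.} Let $\Lambda=S/(x_1^3,x_2^3,x_3^3)$ with its
usual grading, so that $V_r/A_+V_r=\bigoplus_s\Lambda_{3s+r}$. Since $B$
and $V_r$ are free over $A$,
\[
\tor^B(V_r,k)=\tor^C(V_r/A_+V_r,k)=H(F\otimes_CV_r/A_+V_r).
\]
Take $k$-duals, and denote by $\mu^*$ the basis of $\Lambda^*$ dual to the
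monomials $\mu$. By \eqref{diff}, the dual of $\tor_n^B(V_r,k)_{n+s}$ is
the homology of
\[
U_{n-1}\otimes\Lambda_{d+3}^*\xrightarrow{\ \delta\ }
U_n\otimes\Lambda_d^*\xrightarrow{\ \delta\ }
U_{n+1}\otimes\Lambda_{d-3}^*,\qquad d=3s+r,
\]
where $\delta$ is the map of free left $U$-modules given by
\[
\delta(\mu^*)=\sum_{\bar u\,\mid\,\mu}u\,(\mu/\bar u)^* .
\]
As $\Lambda_d=0$ for $d>6$, it suffices to show that $\delta$ is injective
on $U\otimes\Lambda_d^*$ for $d=4,5,6$.

For $d=4$ the monomials are $x_i^2x_j^2$ and $x_ix_j^2x_l$. With
$e_i=x_i^*$, the images of their duals are
\[
u_{ji}e_i+u_{ij}e_j\qquad\text{and}\qquad u_{jl}e_i+u_{ji}e_l .
\]
These are independent by Proposition \ref{words}.

For $d=5$ the monomials are $\mu_i=x_ix_j^2x_l^2$. The coefficient of
$(x_j^2)^*$ in $\delta(p_1\mu_1^*+p_2\mu_2^*+p_3\mu_3^*)$ is
$p_iu_{li}+p_lu_{il}$. The two summands end in different letters of the
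same block, so they have no word in common. Hence the coefficient vanishes
only if $p_i=p_l=0$.

For $d=6$ the only monomial is $x_1^2x_2^2x_3^2$. The image of its dual is
nonzero, and $U$ has no zero divisors. This proves the claim.

\medskip

Finally, let $I=(x_1^2,x_2^2,x_3^2)\subset S$ and let
$J=\bigoplus_nI_{3n}\subseteq V_0$. Keeping only the degrees divisible by
$3$ in the Koszul complex
\[
0\to S(-6)\to S(-4)^3\to S(-2)^3\to I\to0,
\]
we obtain an exact sequence of $B$-modules
\[
0\to V_0(-2)\to V_2(-2)^3\to V_1(-1)^3\to J\to0 .
\]
By (b) and Claim \ref{claim}, $\reg_BJ\leq\max\{1,\,2-1,\,3-2\}=1$. In
particular $J$ is generated by $J_1=I_3=R_1$, and so $J=R_+$. Thus
$\reg_BR_+\leq1$, and $R$ is Koszul by Lemma \ref{transfer}.
\end{proof}

\end{document}
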